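\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frk}{\mathfrak k}
\newcommand{\frl}{\mathfrak l}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frp}{\mathfrak p}
\newcommand{\frr}{\mathfrak r}
\newcommand{\frs}{\mathfrak s}
\newcommand{\frt}{\mathfrak t}
\newcommand{\fru}{\mathfrak u}
\newcommand{\frz}{\mathfrak z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

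\numberwithin{equation}{section}

\title[Homogeneous hyperbolic almost complex manifolds]
{Compact quotients of homogeneous hyperbolic almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a homogeneous Kobayashi hyperbolic almost complex manifold with a compact quotient, or with a quotient of finite volume, is integrable and biholomorphic to a bounded symmetric domain. We also prove that a Lie group carries a left-invariant hyperbolic almost complex structure if and only if its Lie algebra has an exact symplectic form.
\end{abstract}

\maketitle

\section{Introduction}

An almost complex structure on a manifold $M$ is an endomorphism $J$ of $TM$ with $J^2=-\mathrm{Id}$. A smooth map $f$ from an open subset of $\CC$ to $M$ is \emph{holomorphic} if $f_y=Jf_x$, and a non-constant holomorphic map $\CC\to M$ is an \emph{entire curve}.

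Holomorphic discs exist through every point and in every direction \cite{NW}, so the Kobayashi pseudodistance $d_M$ can be defined as for complex manifolds. When $d_M$ is a distance, $(M,J)$ is called \emph{hyperbolic}. A hyperbolic manifold contains no entire curves, and the converse holds in the compact case. Moreover, a covering of $M$ is hyperbolic if and only if $M$ is, see \cite{KO}. We call $(M,J)$ \emph{homogeneous} if some Lie group acts on it transitively by automorphisms.

For integrable $J$, the homogeneous hyperbolic manifolds are well understood. Nakajima \cite{Nak} proved that they are bounded homogeneous domains, and Hano \cite{Han} proved that such a domain is symmetric as soon as a unimodular group acts on it effectively and transitively. In particular, only the symmetric ones have compact quotients.

Without integrability there are further examples. Gaussier and Sukhov \cite{GS} and Lee \cite{Lee} found and classified the non-integrable homogeneous strictly pseudoconvex domains. This raises the question whether a non-integrable homogeneous hyperbolic manifold can cover a compact manifold. Kim, Lee and Nagata \cite{KLN} showed that the strictly pseudoconvex domains do not. To our knowledge, the question has remained open in general, even for left-invariant structures on Lie groups. In a related direction, entire curves are known to exist on tori \cite{Ban}, on the Kodaira--Thurston manifold \cite{Ngu} and on all nilmanifolds \cite{LYY}, provided that $J$ is tamed by an invariant symplectic form; see also \cite{Cat}. In these results $J$ need not be invariant, but the proofs depend on the taming form.

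Our main result answers the question with no hypothesis of pseudoconvexity or tameness.

\begin{theorem}\label{MainThm}
For a homogeneous hyperbolic almost complex manifold $(M,J)$, the following are equivalent:
\begin{enumerate}[a)]
\item $\Gamma\backslash M$ is compact for some discrete subgroup $\Gamma\subset\Aut(M,J)$;
\item $\Gamma\backslash M$ has finite volume for some discrete subgroup $\Gamma\subset\Aut(M,J)$;
\item a unimodular Lie group acts effectively and transitively on $(M,J)$;
\item $J$ is integrable, and $(M,J)$ is biholomorphic to a bounded symmetric domain.
\end{enumerate}
\end{theorem}

The volume in b) is that of any $\Aut(M,J)$-invariant Riemannian metric, see Lemma \ref{AutLemma}. The proof also gives the following rigidity statement.

\begin{corollary}\label{MainCor}
Let $N$ be a compact almost Hermitian manifold whose universal cover has a transitive group of holomorphic isometries. Then either $N$ contains an entire curve, or $N$ is K\"ahler and locally Hermitian symmetric of non-compact type. The latter holds if the canonical Hermitian connection of $N$ has negative holomorphic sectional curvature, or if the fundamental form has a bounded primitive on the universal cover.
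\end{corollary}

For left-invariant structures we can dispense with unimodularity and determine all the groups that occur. Recall that a Lie algebra $\frg$ is \emph{Frobenius} if the $2$-form $d\eta$ is non-degenerate for some $\eta\in\frg^*$.

\begin{theorem}\label{GroupThm}
For a connected Lie group $G$ with Lie algebra $\frg\neq0$, the following are equivalent:
\begin{enumerate}[a)]
\item $G$ has a left-invariant hyperbolic almost complex structure;
\item $G$ has a left-invariant almost complex structure without entire curves;
\item there is $\Phi\in\End(\frg)$ such that $[\xi,\Phi\xi]\neq0$ for all $\xi\neq0$;
\item $\frg$ is Frobenius.
\end{enumerate}
\end{theorem}

Both theorems are proved by working in the Lie algebra. Let $G$ act transitively on $(M,J)$, fix $o\in M$, and let $\pi:\frg\to T_oM$ be the differential of the orbit map. Its kernel is the isotropy algebra $\frk$. We say that $\Phi\in\End(\frg)$ is a \emph{lift} of $J$ if $\pi\circ\Phi=J\circ\pi$. If $\xi\notin\frk$ and $[\xi,\Phi\xi]=0$ for some lift $\Phi$, then
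\begin{equation}\label{FlatCurve}
f(x+iy)=\exp(x\,\xi+y\,\Phi\xi)\cdot o
\end{equation}
is an entire curve. Indeed, setting $a=\exp(x\,\xi+y\,\Phi\xi)$, we have $f_x=a_*\pi(\xi)\neq0$ and $f_y=a_*\pi(\Phi\xi)=Jf_x$.

In Section \ref{GroupSect} we show that degeneracy of all the exact $2$-forms on $\frg$ forces the quadratic equation $[\xi,\Phi\xi]=0$ to have a non-zero solution, whatever $\Phi$ is (Proposition \ref{ZeroProp}). This gives Theorem \ref{GroupThm}. In Section \ref{GeneralSect} the isotropy is allowed to be non-trivial, and the difficulty is to keep the solution out of $\frk$. When $\frg$ is unimodular and not semisimple, we achieve this by finding a solution that is null for the Killing form (Propositions \ref{KillingProp} and \ref{NonSSProp}). When $\frg$ is semisimple, we restrict the equation to the centralizer of a maximal torus of the isotropy group (Proposition \ref{CartanProp}), and we conclude using the root decomposition.

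\subsection*{Notation}
Almost complex manifolds are smooth, connected and of positive dimension, and $\DD\subset\CC$ is the unit disc. Lie algebras are real and finite-dimensional, and $B$ is the Killing form of $\frg$. For $\eta\in\frg^*$ we put
\[
\omega_\eta(v,w)=\eta([v,w])=-d\eta(v,w),\qquad \frg_\eta=\ker\omega_\eta .
\]
Thus $\frg_\eta$ is the coadjoint stabilizer of $\eta$, and $\frg$ is Frobenius if and only if $\frg_\eta=0$ for some $\eta$. A bilinear form is \emph{degenerate} if its kernel is non-zero.

\section{The case of Lie groups}\label{GroupSect}

This section contains the proof of Theorem \ref{GroupThm}. The main step is the next proposition, which is stated with an auxiliary form $b$ in view of Section \ref{GeneralSect}. The use of characteristic classes to find zeros of real bilinear maps goes back to Stiefel \cite{Sti}. For comparison, a general homogeneous quadratic map $\R^n\to\R^n$ is only guaranteed to have a non-trivial zero \emph{or} a non-zero fixed point \cite{KY}.

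\begin{proposition}\label{ZeroProp}
Let $b$ be a symmetric bilinear form on a Lie algebra $\frg$, and assume that the restriction of $b$ to $\frg_\eta$ is degenerate for every $\eta\in\frg^*$. Then, for every $\Phi\in\End(\frg)$, there is a non-zero $\xi\in\frg$ such that
\[
b(\xi,\xi)=0,\qquad [\xi,\Phi\xi]=0 .
\]
\end{proposition}

For $b=0$, the hypothesis says exactly that $\frg$ is not Frobenius.

\begin{proof}
Let $n=\dim\frg$. The hypothesis gives $n\geq1$, and the case $n=1$ is clear, so let $n\geq2$.

We first construct a non-zero homogeneous polynomial map $\sigma:\frg^*\to\frg$ such that
\begin{equation}\label{Section}
\omega_\eta(\sigma(\eta),\cdot)=0,\qquad b(\sigma(\eta),\sigma(\eta))=0\qquad\mbox{for all }\eta\in\frg^*.
\end{equation}
The entries of the matrix of $\omega_\eta$ are linear in $\eta$, and we regard them as elements of the field $\mathbb F$ of rational functions on $\frg^*$. Choose a basis $\sigma_1,\ldots,\sigma_r$ of the kernel of this matrix over $\mathbb F$ consisting of polynomial maps. For $\eta$ in a non-empty Zariski open set, the vectors $\sigma_i(\eta)$ form a basis of $\frg_\eta$. By hypothesis, $r\geq1$ and $\det\big(b(\sigma_i,\sigma_j)\big)$ vanishes on this set, hence in $\mathbb F$. Therefore some non-zero $\mathbb F$-linear combination of the $\sigma_i$ is null for $b$. Clearing denominators, we obtain a non-zero polynomial solution of \eqref{Section}. Its homogeneous component of highest degree is again a solution, and we call it $\sigma$.

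\smallskip

The map $\sigma$ defines a rational map $[\sigma]:\PP(\frg^*)\dashrightarrow\PP(\frg)$. By Hironaka's elimination of indeterminacies \cite{Hir}, it becomes a morphism after finitely many blow-ups along smooth centres defined over $\R$. Let $X$ be the set of real points of the resulting smooth projective variety. It is a closed manifold of dimension $n-1$, and it comes with smooth maps
\[
p:X\to\PP(\frg^*),\qquad q:X\to\PP(\frg).
\]
Over a non-empty Zariski open set $\mathcal U\subset\PP(\frg^*)$, the map $p$ is a diffeomorphism and $q=[\sigma]\circ p$. The set $p^{-1}(\mathcal U)$ is dense in $X$, because a proper subvariety of a smooth irreducible real variety is nowhere dense in the real locus. By continuity, \eqref{Section} gives
\begin{equation}\label{Incidence}
\xi\in\frg_\eta\quad\mbox{and}\quad b(\xi,\xi)=0\qquad\mbox{whenever } p(x)=[\eta],\ q(x)=[\xi],\ x\in X.
\end{equation}

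Let $\ell\subset X\times\frg^*$ be the pull-back by $p$ of the tautological line bundle, and let $a=w_1(\ell)\in H^1(X;\Z/2)$. Each point of $\mathcal U$ is a regular value of $p$ with exactly one preimage. Hence $p$ has degree one modulo $2$, and
\begin{equation}\label{TopClass}
a^{n-1}\neq0 .
\end{equation}

\smallskip

Fix a Euclidean norm on $\frg$ and define a continuous map $F:X\to\frg$ by
\[
F(x)=\frac{[\xi,\Phi\xi]}{|\xi|^2},\qquad\mbox{where } q(x)=[\xi].
\]
The right-hand side does not depend on the representative $\xi$. By \eqref{Incidence}, it suffices to show that $F$ has a zero.

Suppose that it has none. Then evaluation at $F$ is a surjective bundle map $X\times\frg^*\to X\times\R$. Its kernel $E$ has rank $n-1$ and is stably trivial, so its total Stiefel--Whitney class is $w(E)=1$. If $p(x)=[\eta]$ and $q(x)=[\xi]$, then $\eta([\xi,\Phi\xi])=0$ by \eqref{Incidence}. This means that $\ell\subset E$. Consequently,
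\[
w(E/\ell)=(1+a)^{-1}=1+a+\cdots+a^{n-1}.
\]
Since $E/\ell$ has rank $n-2$, we get $a^{n-1}=0$, which contradicts \eqref{TopClass}.
\end{proof}

To construct hyperbolic structures we use two standard arguments, the length-area method of Ahlfors (cf.~\cite{Gro}) and Brody's reparametrization (cf.~\cite{KO}).

\begin{lemma}\label{BrodyLemma}
Let $(M,J,g)$ be an almost Hermitian manifold with fundamental form $\omega=g(J\cdot,\cdot)$.
\begin{enumerate}[i)]
\item If $\omega=d\lambda$ for a bounded $1$-form $\lambda$, then $M$ has no entire curves.
\item If $M$ has no entire curves and its holomorphic isometries act transitively, then $M$ is hyperbolic.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $|\lambda|\leq c$, let $f:\CC\to M$ be holomorphic, and put
\[
A(r)=\int_{|z|\leq r}f^*\omega=\int_{|z|\leq r}|f_x|^2\,dx\,dy,\qquad L(r)=\int_{|z|=r}|f_x|\,ds .
\]
Stokes' theorem gives $A\leq cL$, and the Cauchy--Schwarz inequality gives $L^2\leq2\pi rA'$. If $A(r_0)>0$, then for all $R>r_0$
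\[
\frac1{A(r_0)}\geq\int_{r_0}^R\frac{A'}{A^2}\,dr\geq\frac1{2\pi c^2}\log\frac R{r_0},
\]
which is impossible. So $f$ is constant.

ii) By \cite[Theorem 2]{KO}, $M$ is hyperbolic if $|f_x(0)|$ is bounded over all holomorphic maps $f:\DD\to M$. If there is no such bound, Brody's reparametrization yields holomorphic maps $f_k:r_k\DD\to M$ with $r_k\to\infty$ and
\[
|(f_k)_x(0)|=1,\qquad |(f_k)_x(z)|\leq\frac{r_k^2}{r_k^2-|z|^2}.
\]
After composing with holomorphic isometries, we may assume that $f_k(0)$ does not depend on $k$. The metric $g$ is complete, being homogeneous. By the Arzel\`a--Ascoli theorem and elliptic regularity, a subsequence converges in $C^\infty_{\mathrm{loc}}$ to a holomorphic map $f:\CC\to M$ with $|f_x(0)|=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GroupThm}]
Clearly a) implies b). If $J$ is as in b), then $\Phi=J$ satisfies c), as otherwise \eqref{FlatCurve} would be an entire curve. Proposition \ref{ZeroProp} with $b=0$ shows that c) implies d).

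Assume d), and let $\lambda$ be a left-invariant $1$-form such that $d\lambda$ is non-degenerate. Choose a left-invariant almost complex structure $J$ compatible with $d\lambda$. The metric $d\lambda(\cdot,J\cdot)$ is left-invariant, so $\lambda$ has constant norm. Thus $(G,J)$ is hyperbolic by Lemma \ref{BrodyLemma}.
\end{proof}

\begin{remark}\label{UnimodRem}
A unimodular Lie algebra $\frg\neq0$ is never Frobenius. Indeed, if $\dim\frg=2m$, then all its $(2m-1)$-forms are closed, and so $(d\eta)^m=d\big(\eta\wedge(d\eta)^{m-1}\big)=0$. By Proposition \ref{ZeroProp}, every almost complex structure on $\frg$ therefore preserves a two-dimensional abelian subalgebra. In particular, every compact quotient $\Gamma\backslash G$ by a discrete subgroup, endowed with any left-invariant almost complex structure, is foliated by entire curves.
\end{remark}

\begin{remark}
Unlike Hano's theorem, Nakajima's theorem fails for almost complex manifolds even at the level of topology. The Lie algebra of $\mathrm{GL}^+(m,\R)\ltimes\R^m$ is Frobenius \cite{Rai}. Hence there is a homogeneous hyperbolic almost complex manifold homotopy equivalent to $\mathrm{SO}(m)$ for every $m$, whereas bounded homogeneous domains are contractible.
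\end{remark}

\section{The general case}\label{GeneralSect}

We turn to actions with isotropy. Theorem \ref{MainThm} and Corollary \ref{MainCor} will both be deduced from the following statement.

\begin{theorem}\label{UnimodThm}
Let $G$ be a connected unimodular Lie group acting effectively and transitively on an almost complex manifold $(M,J)$, with compact isotropy group $K$. If $M$ has no entire curves, then $G$ is semisimple, and every $G$-invariant Hermitian metric makes $(M,J)$ a Hermitian symmetric space of non-compact type.
\end{theorem}

For the deduction we need to know that isotropy groups of hyperbolic manifolds are compact. This is observed in \cite{KO}, and in the homogeneous case it has a short proof.

\begin{lemma}\label{AutLemma}
If $(M,J)$ is homogeneous and hyperbolic, then $\Aut(M,J)$ is a closed subgroup of the isometry group of some Riemannian metric. In particular, it is a Lie group with compact isotropy subgroups.
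\end{lemma}

\begin{proof}
Let $S\subset T_oM$ be the set of vectors $f_x(0)$, where $f:\DD\to M$ is holomorphic and $f(0)=o$. It contains a neighbourhood of the origin by \cite{NW}. It is also bounded, by the argument in the proof of \cite[Theorem 2]{KO}. Namely, Gromov's Schwarz lemma provides a neighbourhood $C$ of $o$ such that holomorphic maps $\DD\to C$ have uniformly bounded derivative at $0$. Since $d_M$ induces the topology of $M$ \cite[Theorem 1]{KO} and holomorphic maps do not increase it, there is $r>0$ such that $f(r\DD)\subset C$ for all $f$ as above.

The linear isotropy group of $\Aut(M,J)$ at $o$ preserves $S$. Hence it is relatively compact in $\mathrm{GL}(T_oM)$, and it preserves an inner product. This extends to an $\Aut(M,J)$-invariant metric, which is smooth because it is invariant under a transitive Lie group. Finally, preserving $J$ is a closed condition on isometries.
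\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}, assuming Theorem \ref{UnimodThm}]
Clearly a) implies b), and d) implies a) by Borel's theorem on the existence of compact quotients of symmetric spaces \cite{Bor}.

If b) holds, then $\Gamma$ is a lattice in $\Aut(M,J)$, since the isotropy is compact. A group with a lattice is unimodular \cite[Chapter I]{Rag}. So the identity component of $\Aut(M,J)$ satisfies c).

Let $H$ be a group as in c). We may take it connected, and we view it as a Lie subgroup of $\Aut(M,J)$ with Lie algebra $\mathfrak h$. Its closure $G$ is connected and has compact isotropy. The group $\Ad(H)$ preserves $\mathfrak h$, hence so does $\Ad(G)$. Thus $\mathfrak h$ is an ideal of $\frg$, and $H$ acts trivially on $\frg/\mathfrak h$. As $H$ is unimodular, $\det\Ad_\frg=1$ on $H$, and then on $G$ by density. By Theorem \ref{UnimodThm}, $(M,J)$ is a Hermitian symmetric space of non-compact type, and so it is biholomorphic to a bounded symmetric domain \cite[Chapter VIII]{Hel}.
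\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}, assuming Theorem \ref{UnimodThm}]
The group of holomorphic isometries of the universal cover has compact isotropy and contains $\pi_1(N)$ as a lattice. If $N$ has no entire curves, Theorem \ref{UnimodThm} applies to its identity component. The two conditions in the last sentence exclude entire curves. For the second, this is Lemma \ref{BrodyLemma} i). For the first, it is Kobayashi's theorem that an almost Hermitian manifold with holomorphic sectional curvature bounded above by a negative constant is hyperbolic \cite{Kob}.
\end{proof}

From now on, $G$, $K$ and $(M,J)$ are as in Theorem \ref{UnimodThm}, and $M$ has no entire curves. For $v\in\frk$, the endomorphism $\ad_v$ is skew-symmetric with respect to an $\Ad(K)$-invariant inner product. It vanishes only for $v=0$, because the action is effective. Therefore
\begin{equation}\label{Negative}
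B \mbox{ is negative definite on } \frk .
\end{equation}
We first exclude the non-semisimple groups, and then we identify $K$ in the semisimple ones.

\subsection{The non-semisimple case}

By \eqref{Negative}, a non-zero null vector of $B$ cannot lie in $\frk$. So we would like to apply Proposition \ref{ZeroProp} with $b=B$, and the next result allows us to do so. The vector $u$ in its proof is a variant of the principal element of a Frobenius Lie algebra.

\begin{proposition}\label{KillingProp}
Let $\frg$ be a unimodular Lie algebra which is not semisimple. Then the restriction of $B$ to $\frg_\eta$ is degenerate for every $\eta\in\frg^*$.
\end{proposition}

\begin{proof}
Suppose that $B$ is non-degenerate on $\frs=\frg_\eta$, the case $\frs=0$ being allowed. Let $V$ be the $B$-orthogonal space of $\frs$. Then $\frg=\frs\oplus V$, we have $[\frs,V]\subset V$, and $\omega_\eta$ is non-degenerate on $V$.

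Let $h\in\frs$ be the vector such that $B(h,\cdot)=\eta$ on $\frs$. For $v,w\in\frs$,
\[
B([h,v],w)=B(h,[v,w])=\eta([v,w])=0,
\]
so $[h,\frs]=0$. We write
\[
\eta=\chi+\nu,\qquad \chi=B(h,\cdot)\in\frg^*.
\]
For $v\in\frs$, both $\eta\circ\ad_v$ and $\chi\circ\ad_v=B([h,v],\cdot)$ vanish, and hence so does $\nu\circ\ad_v$.

Since $\nu$ vanishes on $\frs=\ker\omega_\eta$, there is $u\in V$ with
\[
\eta\circ\ad_u=\nu .
\]
For $v\in\frs$ we obtain
\[
\eta\circ\ad_{[v,u]}=\eta\circ\ad_v\circ\ad_u-\nu\circ\ad_v=0,
\]
and therefore $[v,u]\in\frs\cap V=0$. Thus $\ad_u$ vanishes on $\frs$, and it preserves $V$ by the invariance of $B$. In particular $[h,u]=0$, which gives
\begin{equation}\label{Eigen}
\chi\circ\ad_u=0,\qquad \nu\circ\ad_u=\nu .
\end{equation}

Consider the automorphisms $A_t=\exp(t\ad_u)$ of $\frg$. They preserve $V$ and are the identity on $\frs$. As $\frg$ is unimodular, $\det(A_t|_V)=1$. By \eqref{Eigen},
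\[
A_t^*\omega_\eta=\omega_{\eta\circ A_t}=\omega_\chi+e^t\omega_\nu .
\]
It follows that the determinant of $(\omega_\chi+e^t\omega_\nu)|_V$ in a fixed basis of $V$ is a non-zero constant. Letting $t\to-\infty$, we see that $\omega_\chi$ is non-degenerate on $V$. On the other hand, $\omega_\chi(u,\cdot)=0$ by \eqref{Eigen}. Hence $u=0$, so $\nu=0$ and $\eta=B(h,\cdot)$.

Now $\ker B$ is an ideal of $\frg$ on which $\eta$ vanishes, so it is contained in $\frs$. It is also contained in $V$, and thus it is zero. By Cartan's criterion $\frg$ is semisimple, a contradiction.
\end{proof}

\begin{proposition}\label{NonSSProp}
The group $G$ is semisimple.
\end{proposition}

\begin{proof}
Suppose not, and let $\Phi$ be any lift of $J$. By Propositions \ref{KillingProp} and \ref{ZeroProp}, there is $\xi\neq0$ with $B(\xi,\xi)=0$ and $[\xi,\Phi\xi]=0$. By \eqref{Negative}, $\xi\notin\frk$. So \eqref{FlatCurve} is an entire curve in $M$, a contradiction.
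\end{proof}

\subsection{The semisimple case}

We now know that $B$ is non-degenerate. Let $T$ be a maximal torus of the identity component of $K$, and let $\frt$ be its Lie algebra.

\begin{proposition}\label{CartanProp}
The subalgebra $\frt$ is a Cartan subalgebra of $\frg$.
\end{proposition}

\begin{proof}
The elements of $\frt$ are semisimple, so we have to show that the centralizer $\frz$ of $\frt$ in $\frg$ equals $\frt$. The decomposition $\frg=\frz\oplus[\frt,\frg]$ is $B$-orthogonal, and so $B$ is non-degenerate on $\frz$. By \eqref{Negative}, we have an orthogonal decomposition $\frz=\frt\oplus\frl$, where $\frl$ is an ideal of $\frz$. The form $B$ is invariant and non-degenerate on $\frl$. Hence $\frl$ is unimodular.

As $T$ is compact, $\pi(\frz)$ is the space of $T$-fixed vectors in $T_oM$, which is $J$-invariant. Moreover $\frz\cap\frk=\frt$ by the maximality of $T$, so $\pi$ maps $\frl$ isomorphically onto this space. We can therefore choose a lift $\Phi$ of $J$ with $\Phi(\frl)\subset\frl$.

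If $\frl\neq0$, then $\frl$ is not Frobenius by Remark \ref{UnimodRem}. Proposition \ref{ZeroProp}, applied to $\frl$ with $b=0$, gives a non-zero $\xi\in\frl$ with $[\xi,\Phi\xi]=0$. Since $\frl\cap\frk=0$, the map \eqref{FlatCurve} is then an entire curve. So $\frl=0$.
\end{proof}

The compact group $\Ad(K)$ lies in a maximal compact subgroup of $\Ad(G)$. Let $U\subset G$ be the preimage of the latter. Then $K\subset U$, the group $U$ is connected, and its Lie algebra is part of a Cartan decomposition $\frg=\fru\oplus\frp$, see \cite[Chapter VI]{Hel}.

\begin{proposition}\label{MaxProp}
We have $K=U$.
\end{proposition}

\begin{proof}
Since $U$ is connected, it is enough to prove that $\frk=\fru$. By Proposition \ref{CartanProp},
\[
\frg=\frt\oplus\bigoplus_{\alpha>0}\frm_\alpha,
\]
where $\frm_\alpha$ is the real plane whose complexification is the sum of the root spaces of $\alpha$ and $-\alpha$. These planes are pairwise inequivalent non-trivial irreducible $T$-modules. Hence each of $\frk$ and $\fru$ is the sum of $\frt$ and of some of them, and $T_oM$ is the direct sum of the planes $\pi(\frm_\alpha)$ with $\frm_\alpha\not\subset\frk$. As $J$ commutes with $T$, it preserves each $\pi(\frm_\alpha)$.

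Suppose that $\frk\neq\fru$, and choose $\frm_\alpha\subset\fru$ not contained in $\frk$. The three-dimensional simple subalgebra $\frm_\alpha\oplus[\frm_\alpha,\frm_\alpha]$ of $\fru$ is isomorphic to $\mathfrak{su}(2)$, and it meets $\frk$ in the line $[\frm_\alpha,\frm_\alpha]\subset\frt$. The corresponding homomorphism $\mathrm{SU}(2)\to G$ induces an equivariant immersion
\[
S^2=\mathrm{SU}(2)/\mathrm U(1)\longrightarrow M .
\]
Its tangent plane at the base point is $\pi(\frm_\alpha)$, so all its tangent planes are $J$-invariant. With the induced complex structure, $S^2$ is the Riemann sphere and the immersion is holomorphic. Its restriction to $\CC$ is an entire curve, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UnimodThm}]
By Propositions \ref{NonSSProp} and \ref{MaxProp}, $G$ is semisimple, $K$ is connected, and $\frg=\frk\oplus\frp$ is a Cartan decomposition. A compact ideal of $\frg$ lies in $\frk$, so it is zero by effectiveness. Thus $(G,K)$ is a Riemannian symmetric pair of non-compact type. The Levi-Civita connection of any $G$-invariant metric is the canonical connection of $G/K$, for which all $G$-invariant tensors are parallel \cite[Chapters X and XI]{KN}. In particular $J$ is parallel. Hence $J$ is integrable, and every $G$-invariant Hermitian metric is K\"ahler and symmetric.
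\end{proof}

\begin{remark}
Theorem \ref{GroupThm} also applies to every hyperbolic almost complex manifold $M$ that is homogeneous under a connected solvable group. Let $G$ be the closure of that group in $\Aut(M,J)$. It is solvable, so $B$ vanishes on $[\frg,\frg]$. Since \eqref{Negative} does not require unimodularity, we get $[\frg,\frg]\cap\frk=0$. Any complement $\frr\supset[\frg,\frg]$ of $\frk$ is an ideal, and the orbit map of the corresponding connected group is a covering of $M$. So $M$ is covered by a solvable Lie group with a left-invariant hyperbolic structure, and $\frr$ is Frobenius. We do not classify the remaining spaces $G/K$, in which $G$ is neither unimodular nor solvable and $\dim K>0$.
\end{remark}

\end{document}
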